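\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks[4]

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{korr}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\vk}[1]{\boldsymbol{#1}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\ve}{\varepsilon}
\newcommand{\QED}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\smallskip\noindent{\it\underline{#1}}.}

\begin{document}

\title[Pickands constants of vector-valued Gaussian processes]{Pickands constants of vector-valued Gaussian processes: a variational principle and exact values}
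\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} Let $\HH_{\alpha,\Sigma}$ be the Pickands constant in the asymptotics of the probability that all coordinates of a Gaussian process of local index $\alpha$, with or without trend, exceed a high level at the same moment. We prove a variational principle for $\HH_{\alpha,\Sigma}$, based on reflection positivity, for $\alpha\le 1$ and any number of coordinates. For the classical Pickands constant it yields
$$H_\alpha>\frac{1}{\Gamma(1/\alpha)}\qquad\text{for every }\alpha\in(0,1).$$
Equality had been conjectured, and was disproved by Harper for sufficiently small $\alpha$. For $\alpha=1$ and two coordinates we find the Pickands and one-sided Piterbarg constants in closed form, for all correlations and linear trends. This makes the asymptotics of simultaneous ruin in the two-dimensional Brownian risk model fully explicit.

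\section{Introduction and Preliminaries}

Let $\vk X(t)=(X_1(t),\dots,X_n(t))$ be a centered Gaussian process and $\vk h(t)$ a deterministic trend. Simultaneous ruin of $n$ portfolios and conjunction tests in statistics both lead to
\begin{equation}\label{prob}
\pk{\exists_{t\in[0,T]}\ \vk X(t)+\vk h(t)>u\vk 1},\qquad u\to\infty .
\end{equation}
For independent coordinates, the asymptotics of \eqref{prob} were found by D\c ebicki, Hashorva, Ji and Tabi\'s \cite{DHJT} without trend and by Bai, D\c ebicki and Liu \cite{BDL} with trend. Dependent coordinates and related functionals are treated in \cite{DHJR,DHM,DHW,DJN,ISN}. The answer is a product of a Gaussian tail, a power of $u$ and a constant. The first two factors are explicit. The constant is usually of Pickands or Piterbarg type, and is defined through another exceedance problem, for fractional Brownian motion (fBm) with drift. This paper is about its value. We address two questions.

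The first concerns the classical constant of Pickands \cite{Pic},
$$H_\alpha=\lim_{T\to\infty}\frac1T\,\E\sup_{t\in[0,T]}e^{\sqrt2B_\alpha(t)-t^\alpha},\qquad\alpha\in(0,2],$$
where $B_\alpha$ is an fBm with variance $|t|^\alpha$. The only known values are $H_1=1$ and $H_2=1/\sqrt\pi$. They prompted the often quoted conjecture
\begin{equation}\label{folk}
H_\alpha=1/\Gamma(1/\alpha);
\end{equation}
see \cite{DM,DY,Har}. The simulations of Dieker and Yakir \cite{DY} speak against \eqref{folk}. Harper \cite{Har} proved that $H_\alpha\ge1.1527^{1/\alpha}/\Gamma(1/\alpha)$ for all sufficiently small $\alpha$. For moderate $\alpha$ the published lower bounds are far from \eqref{folk}. For instance, the bound
\begin{equation}\label{old}
H_\alpha\ge\frac{\Gamma(1/\alpha)}{4\Gamma(2/\alpha)}
\end{equation}
of D\c ebicki, Michna and Peng \cite{DMP} equals $1/4$ at $\alpha=1$. Moreover, by a perturbative calculation of Delorme, Rosso and Wiese \cite{DRW}, the two sides of \eqref{folk} are tangent at $\alpha=1$. A bound which separates them near that point must therefore be exact to first order. We find such a bound and deduce that \eqref{folk} fails at every $\alpha\in(0,1)$.

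The second question concerns $n\ge2$. The constants are known for smooth independent coordinates \cite{Pham} and in some regimes dominated by the drift \cite{DHW,DJN}. To our knowledge, no value has been found for two non-degenerate rough coordinates, even in the Brownian risk models of \cite{BDL,DHJR,DHM}. We compute the Pickands constant and the one-sided Piterbarg constant for two Brownian coordinates with any correlation and linear trend. For example, two independent standard Brownian motions satisfy
$$\pk{\exists_{t\in[0,1]}\ W_1(t)>u,\ W_2(t)>u}\sim\tfrac83\,\Psi(u)^2,\qquad u\to\infty,$$
where $\Psi$ is the standard normal tail. The Pickands constant of two independent standard Ornstein--Uhlenbeck processes is $16/(3\sqrt3)$.

Both answers come from viewing the constant as a capacity. Part i) of Theorem \ref{T1} below is a form of the second moment method, close to the sojourn arguments of Berman \cite{Ber} and Aldous \cite{Ald}. Part ii) is an analogue of Thomson's principle for reversible Markov processes. It replaces the Markov property by reflection positivity, which fBm has for $\alpha\le1$ \cite{JNO}. The planar computation combines the last exit description of equilibrium measures \cite{Chu} with the heat kernel of a wedge. The resulting trigonometric expressions are of the type that goes back to Sommerfeld's theory of diffraction \cite{Som}. Similar ones occur for reflected Brownian motion in a quadrant \cite{FR}.

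We do not decide \eqref{folk} for $\alpha\in(1,2)$, where we obtain only a weaker bound. We have no closed form for three or more coordinates.

The paper is organized as follows. Section 2 states the main results, and Section 3 applies them to processes with trend and to ruin models. The proofs are in Section 4, apart from elementary calculations, which are collected in the Appendix.

\section{Main Results}

Inequalities between vectors are componentwise, $\vk1=(1,\dots,1)^\top$, and $\gamma$ is Euler's constant. Let $\alpha\in(0,2]$ and let $\Sigma$ be a positive definite $n\times n$ matrix. Set
$$\vk Z(t)=\Sigma^{1/2}\vk B_\alpha(t)-\tfrac12|t|^\alpha\Sigma\vk1,\qquad t\in\R,$$
where the coordinates of $\vk B_\alpha$ are independent copies of $B_\alpha$. Define
$$\HH_{\alpha,\Sigma}[0,T]=\int_{\R^n}e^{\vk1^\top\vk w}\,\pk{\exists_{t\in[0,T]}\ \vk Z(t)>\vk w}d\vk w,\qquad
\HH_{\alpha,\Sigma}=\lim_{T\to\infty}\frac{\HH_{\alpha,\Sigma}[0,T]}T .$$
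For $\Sigma=2\,{\rm diag}(\vk a)$ this is the constant $\HH_{\alpha,\vk a}$ of \cite{BDL}. For $n=1$ and $\Sigma=2$ it is $H_\alpha$.

On the space of continuous paths $\vk y:\R\to\R^n$ consider the $\sigma$-finite measure
$$\nu(F)=\int_{\R^n}e^{-\vk1^\top\vk x}\,\E F(\vk x+\vk Z)\,d\vk x .$$
The set $\{\vk y(0)>\vk0\}$ has $\nu$-measure one. For a functional $F$ we denote its shifts and reflections by
$$F_t(\vk y)=F(\vk y(t+\cdot)),\qquad \check F_t(\vk y)=F(\vk y(t-\cdot)),\qquad \check F=\check F_0 .$$
Let $\FF$ be the space of real measurable $F$ that vanish outside $\{\vk y(0)>\vk0\}$ and satisfy $\nu(F^4)<\infty$. They may take both signs. Let $\FF^-$ consist of those $F\in\FF$ that depend only on $\vk y(t)$, $t\le0$. Put
$$\BB(F,G)=\int_0^\infty\nu(F\check G_t)\,dt,\qquad F,G\in\FF.$$
This integral and the one in i) below converge absolutely by Lemma \ref{L1}.

\begin{theo}\label{T1}
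i) For $\alpha\in(0,2]$,
$$\HH_{\alpha,\Sigma}=\sup_{F\in\FF}\Big\{2\nu(F)-\int_{-\infty}^\infty\nu(FF_t)\,dt\Big\}.$$
ii) For $\alpha\in(0,1]$,
$$\HH_{\alpha,\Sigma}=\sup_{F\in\FF^-}\big\{2\nu(F)-\BB(F,F)\big\}.$$
\end{theo}

In ii) only half of the time axis enters. For $F$ depending on $\vk y(0)$ alone, ii) therefore gives twice the lower bound given by i). The bound \eqref{old} is i) applied to multiples of $\II_{\{y(0)>0\}}$.

\begin{remark}
By Lemma \ref{L1} the functional in ii) is continuous in $L^4(\nu)$. Hence the supremum may be restricted to the dense subspace of $\FF^-$ spanned by
$$\II_{\{\vk y(0)>\vk0\}}\exp\Big(-\vk k^\top\vk y(0)+\sum_{j=1}^l\vk q_j^\top(\vk y(-s_j)-\vk y(0))\Big),$$
with $\vk k\in\{0,1,\dots\}^n$, rational $\vk q_j$ and rational $s_j>0$. Thus $\HH_{\alpha,\Sigma}$ is an increasing limit of maxima of quadratic polynomials in finitely many variables. Their coefficients involve only finite-dimensional Gaussian distributions.
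\end{remark}

A suitable choice of $F$ gives the following bounds.

\begin{theo}\label{T2}
i) For $\alpha\in(0,1)$ and $x\in(0,1/\alpha)$,
\begin{equation}\label{B1}
H_\alpha\ge\frac{\alpha}{\Gamma(1/\alpha-x)}\left(\frac{e^{1+\alpha\gamma}}{x\,\Gamma(1-\alpha)}\right)^{x}.
\end{equation}
Consequently,
\begin{equation}\label{strict}
H_\alpha\ge\frac{e^{(1-\alpha)^3/24}}{\Gamma(1/\alpha)}>\frac1{\Gamma(1/\alpha)}\qquad\text{for every }\alpha\in(0,1).
\end{equation}
ii) For $\alpha\in(0,2)$ and $x\in(0,1/\alpha)$,
\begin{equation}\label{B2}
H_\alpha\ge\frac{\alpha}{2\Gamma(1/\alpha-x)}\left(\frac{2\Gamma(\alpha)\sin(\pi\alpha/2)\,e^{1+\alpha\gamma}}{\pi x}\right)^{x}.
\end{equation}
iii) For every $n$, $\Sigma$ and $\alpha$ we have $\HH_{\alpha,\Sigma}\ge(\vk1^\top\Sigma\vk1/2)^{1/\alpha}H_\alpha$.
\end{theo}

\begin{remark}
i) With $x=1-\alpha$, the right side of \eqref{B1} is $1+\gamma(1-\alpha)+O((1-\alpha)^2)$ as $\alpha\uparrow1$. This is the expansion predicted for $H_\alpha$ itself in \cite{DRW}.

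ii) With $x=1/(2\alpha)$, Stirling's formula shows that the right side of \eqref{B1} is asymptotic to $\alpha\,2^{1/\alpha-1/2}/\Gamma(1/\alpha)$ as $\alpha\downarrow0$. The base $1.1527$ of \cite{Har} is thus replaced by $2$.

iii) Letting $x\downarrow0$ in \eqref{B2} gives $H_\alpha\ge\alpha/(2\Gamma(1/\alpha))$, which becomes an equality at $\alpha=2$.

iv) Some approximate values follow.
$$\begin{array}{c|cccc}
\alpha&0.25&0.5&0.75&0.9\\ \hline
\text{bound \eqref{old}}&0.0003&0.042&0.148&0.212\\
1/\Gamma(1/\alpha)&0.167&1&1.120&1.056\\
\text{bound \eqref{B1}}&0.419&1.182&1.147&1.059\\
\text{with }x=&3/2&2/3&1/4&1/10
\end{array}$$
\end{remark}

We turn to $\alpha=1$ and $n=2$. Let $\vk W$ be a planar Brownian motion with covariance matrix $\Sigma$ and correlation $\rho\in(-1,1)$. For $\vk c\in\R^2$, $\vk v>\vk0$ and $T\in(0,\infty)$ define
$$\KK(T)=\int_{\R^2}e^{\vk v^\top\vk w}\,\pk{\exists_{t\in[0,T]}\ \vk W(t)-\vk ct>\vk w}d\vk w,\qquad
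\delta=\vk v^\top\vk c-\tfrac12\vk v^\top\Sigma\vk v .$$
Assume that $\delta\ge0$. The case $\delta=0$ gives Pickands constants and the case $\delta>0$ gives Piterbarg constants.

Lengths and angles are measured with the inner product $\langle\vk x,\vk y\rangle=\vk x^\top\Sigma^{-1}\vk y$. The complement $D$ of $[0,\infty)^2$ is then a wedge of opening $\pi/\kappa$, where
\begin{equation}\label{kappa}
\kappa=\frac{\pi}{\pi+\arccos\rho}.
\end{equation}
Its sides are spanned by the coordinate vectors $\vk e_1,\vk e_2$. Since $\vk v^\top\vk c>0$, we have $-\vk c\in D$. Let $\phi_i$ be the angle from $\vk e_i$ to $-\vk c$, measured inside $D$, so that $\phi_1+\phi_2=\pi/\kappa$. Let further
$$\eta_i=\arccos\frac{\langle\Sigma\vk v-\vk c,\vk e_i\rangle}{\|\vk c\|\,\|\vk e_i\|},\qquad i=1,2.$$
This is well defined because $\|\vk c\|^2-\|\Sigma\vk v-\vk c\|^2=2\delta\ge0$.

\begin{theo}\label{T3}
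The number
$$\mathcal A=\sqrt{\det\Sigma}\,\sum_{i=1}^2\frac{\kappa\sin(\kappa\phi_i)}{\cos(\kappa\eta_i)-\cos(\kappa\phi_i)}$$
is positive and finite, and
$$\lim_{T\to\infty}\frac{\KK(T)}T=\mathcal A\quad\text{if }\delta=0,\qquad\qquad\lim_{T\to\infty}\KK(T)=\frac{\mathcal A}\delta\quad\text{if }\delta>0 .$$
\end{theo}

Taking $\vk v=\vk1$ and $\vk c=\Sigma\vk1/2$ gives $\HH_{1,\Sigma}$. Taking $\vk v=\vk1$, $\Sigma=2\,{\rm diag}(\vk a)$ and $\vk c=\vk a+\vk b$ with $b_1+b_2>0$ gives the Piterbarg constant $\mathcal P^{\vk bt}_{1,\vk a}[0,\infty)$ of \cite{BDL}. Two cases are especially simple.

\begin{korr}\label{C1}
Let $\vk a=(a_1,a_2)>\vk0$ and $\chi=\frac13\arccos\frac{2\sqrt{a_1a_2}}{a_1+a_2}$. Then
$$\HH_{1,\vk a}=\frac{8}{3\sqrt3}\,(a_1+a_2)\cos^3\chi,\qquad\qquad\mathcal P^{\vk at}_{1,\vk a}[0,\infty)=\frac83\cos^2\chi .$$
\end{korr}

\section{Applications}

We now insert the results of Section 2 into known limit theorems.

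\subsection{Stationary coordinates with trend}
Let $X_1,X_2$ be independent centered stationary Gaussian processes with continuous paths and unit variance. Suppose that their correlation functions satisfy $r_i(t)<1$ for $t\in(0,T]$ and $1-r_i(t)\sim a_i|t|$ as $t\to0$, with $a_i>0$. Let $h_1,h_2$ be H\"older continuous and attain their maxima over $[0,T]$ only at $t_0\in(0,T)$. Assume that
$$h_i(t_0)-h_i(t)\sim c_i|t-t_0|^p,\quad t\to t_0,\qquad c_i>0,\quad p>1/2 .$$
By \cite[Theorem 3.4]{BDL}, the probability \eqref{prob} is asymptotic to $C\,u^{2-1/p}\prod_{i=1}^2\Psi(u-h_i(t_0))$, where $C=\HH_{1,\vk a}\int_\R e^{-(c_1+c_2)|t|^p}dt$. With $\chi$ as in Corollary \ref{C1}, we obtain
$$C=\frac{16\,\Gamma(1+1/p)}{3\sqrt3}\,\frac{(a_1+a_2)\cos^3\chi}{(c_1+c_2)^{1/p}} .$$

\subsection{Simultaneous ruin models}
Consider $n$ independent portfolios $u\vk d+\vk ct-\vk B_\alpha(t)$, with $\vk d>\vk0$ and $\vk c\in\R^n$. Put
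$$R(u)=\frac{\pk{\exists_{t\in[0,T]}\ u\vk d+\vk ct-\vk B_\alpha(t)<\vk0}}{\prod_{i=1}^n\Psi\big((d_iu+c_iT)/T^{\alpha/2}\big)},\qquad b_i=\frac{d_i^2}{2T^{2\alpha}} .$$
By \cite[Proposition 3.6]{BDL}, as $u\to\infty$,
$$R(u)\to\mathcal P^{\vk bt}_{1,\vk b}[0,\infty)\ \text{ if }\alpha=1,\qquad
u^{2-2/\alpha}R(u)\to\frac{2T^{\alpha+1}}{\alpha\sum_id_i^2}\,\HH_{\alpha,\vk b}\ \text{ if }\alpha<1 .$$
Corollary \ref{C1} and Theorem \ref{T2} therefore give the following.

\begin{prop}
i) If $\alpha=1$ and $n=2$, then
$$\lim_{u\to\infty}R(u)=\frac83\cos^2\Big(\frac13\arccos\frac{2d_1d_2}{d_1^2+d_2^2}\Big).$$
ii) If $\alpha\in(0,1)$, then for every $n$
$$\lim_{u\to\infty}u^{2-2/\alpha}R(u)>\frac1{\alpha\,\Gamma(1/\alpha)}\Big(\frac{\sum_id_i^2}{2T^\alpha}\Big)^{1/\alpha-1}.$$
\end{prop}

Next let $W_1,W_2$ be standard Brownian motions with correlation $\rho$, and let $\varphi_\rho$ be the density of $(W_1(1),W_2(1))$. For $a\in(\rho,1]$ it is shown in \cite[Theorem 2.1]{DHM} that
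$$\pk{\exists_{t\in[0,1]}\ W_1(t)-c_1t>u,\ W_2(t)-c_2t>au}\sim C_{a,\rho}\,u^{-2}\varphi_\rho(u+c_1,au+c_2).$$
Here $C_{a,\rho}=\lim_{T\to\infty}\KK(T)$ for the drift vector $(1,a)^\top$ and $\vk v=\Sigma^{-1}(1,a)^\top$.

\begin{prop}\label{P2}
With $\kappa$ as in \eqref{kappa} and $\phi=\arccos\big((\rho-a)/\sqrt{1-2a\rho+a^2}\big)$,
$$C_{a,\rho}=\frac{4(1-\rho^2)^{3/2}}{1-2a\rho+a^2}\cdot\frac{\kappa\cos(\kappa\pi/2)\sin(\kappa\phi)}{\cos^2(\kappa\pi/2)-\cos^2(\kappa\phi)} .$$
\end{prop}

The substitution into Theorem \ref{T3} is carried out in the Appendix.

\section{Proofs}

We start with two lemmas on the measure $\nu$, and write $\HH=\HH_{\alpha,\Sigma}$. A time $t$ is called a {\it visit} if $\vk y(t)>\vk0$. The set of visits is open. It is also bounded for $\nu$-almost every path, since $\vk1^\top\vk Z(t)\to-\infty$ almost surely as $|t|\to\infty$. Let $\tau$ be its infimum, with $\inf\emptyset=\infty$, and put $\Omega_0=\{0\le\tau<1\}$.

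The first lemma collects facts that are familiar for $n=1$ from the theory of Brown--Resnick processes; see \cite{KSH,DY}.

\begin{lem}\label{L1}
i) The measure $\nu$ is invariant under time shifts and under time reversal.\\
ii) For $F,G\in\FF$, both $\nu(|FG_t|)$ and $\nu(|F\check G_t|)$ are at most
$$2^{n/2}\,\nu(F^4)^{1/4}\,\nu(G^4)^{1/4}\exp\big(-\vk1^\top\Sigma\vk1\,|t|^\alpha/16\big).$$
iii) We have $\HH=\nu(\Omega_0)<\infty$. If $F$ is $\nu$-integrable and vanishes on $\{\tau=\infty\}$, then
\begin{equation}\label{mt}
\nu(F)=\nu\Big(\II_{\Omega_0}\int_\R F_t\,dt\Big).
\end{equation}
\end{lem}

{\bf Proof.} i) Reversal invariance holds because $\vk Z(-\cdot)$ has the law of $\vk Z$. For $F\ge0$, the substitution $\vk x\mapsto\vk x-\vk Z(t)$ gives
$$\nu(F_t)=\int_{\R^n}e^{-\vk1^\top\vk x}\,\E\Big[e^{\vk1^\top\vk Z(t)}F\big(\vk x+\vk Z(t+\cdot)-\vk Z(t)\big)\Big]d\vk x .$$
The weight $e^{\vk1^\top\vk Z(t)}$ has mean one. It preserves the covariance of $\vk Z$ and changes the mean of $\vk Z(s)$ to $\frac12(|t|^\alpha-|t-s|^\alpha)\Sigma\vk1$. Under this weight $\vk Z(t+\cdot)-\vk Z(t)$ thus has the original law of $\vk Z$. Hence $\nu(F_t)=\nu(F)$.

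ii) Bounding an indicator by an exponential, we get
$$\nu\big(\vk y(0)>\vk0,\vk y(t)>\vk0\big)\le\int_{\vk x>\vk0}e^{-\vk1^\top\vk x}\,\E e^{\vk1^\top(\vk x+\vk Z(t))/2}d\vk x=2^ne^{-\vk1^\top\Sigma\vk1|t|^\alpha/8}.$$
Now use i) and H\"older's inequality with exponents $4,4,2$.

iii) By definition, $\HH_{\alpha,\Sigma}[0,T]$ is the $\nu$-measure of the paths with a visit in $[0,T]$. It is at most $\E\exp(\sum_i\sup_{[0,T]}Z_i)<\infty$. By i),
$$\HH_{\alpha,\Sigma}[0,T+1]-\HH_{\alpha,\Sigma}[0,T]=\nu\big(\text{a visit in }(0,1],\text{ none in }[-T,0]\big).$$
As $T\to\infty$ this decreases to $\nu(\Omega_0)$, so $\HH=\nu(\Omega_0)$. By i) again, the right side of \eqref{mt} equals $\int_\R\nu(\II_{\{0\le\tau+t<1\}}F)\,dt=\nu(F)$. \QED

The second lemma is reflection positivity.

\begin{lem}\label{L2}
If $\alpha\le1$, then $\BB$ is a symmetric non-negative definite bilinear form on $\FF^-$.
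\end{lem}

{\bf Proof.} Symmetry follows from the invariance of $\nu$ under $\vk y\mapsto\vk y(t-\cdot)$. Let $F\in\FF^-$, $t\ge0$ and $G=F_{-t/2}$. Shift invariance gives $\nu(F\check F_t)=\nu(G\check G)$. The functional $G$ is in $L^2(\nu)$ and depends only on non-positive times. It suffices to show that $\nu(G\check G)\ge0$.

On $[0,\infty)$ consider the kernels
$$K_1(s,s')=\tfrac12\big(s^\alpha+s'^\alpha-(s+s')^\alpha\big),\qquad K_2(s,s')=\tfrac12\big((s+s')^\alpha-|s-s'|^\alpha\big).$$
The kernel $K_2$ is the covariance of $(B_\alpha(s)-B_\alpha(-s))/\sqrt2$. The kernel $K_1$ vanishes for $\alpha=1$. For $\alpha<1$ it equals
$$\frac{\alpha}{2\Gamma(1-\alpha)}\int_0^\infty(1-e^{-\lambda s})(1-e^{-\lambda s'})\lambda^{-1-\alpha}d\lambda .$$
So both kernels are covariances. Moreover, $\E B_\alpha(-s)B_\alpha(s')=K_1$ and $\E B_\alpha(s)B_\alpha(s')=K_1+K_2$. We may therefore write
$$\vk B_\alpha(\pm s)=\vk U(s)+\vk V_\pm(s),\qquad s\ge0,$$
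where $\vk U,\vk V_+,\vk V_-$ are independent continuous Gaussian processes and $\vk V_+,\vk V_-$ have the same law. The drift of $\vk Z$ is even. Hence, for fixed $\vk x$, the variables $G(\vk x+\vk Z)$ and $\check G(\vk x+\vk Z)$ are conditionally independent and identically distributed given $\vk U$. Thus
$$\nu(G\check G)=\int_{\R^n}e^{-\vk1^\top\vk x}\,\E\Big[\big(\E[G(\vk x+\vk Z)\mid\vk U]\big)^2\Big]d\vk x\ge0 .$$
\QED

{\bf Proof of Theorem \ref{T1}:} Let $S$ be the Lebesgue measure of the set of all visits, and $S_-$ that of the visits before time $0$. For $\ve>0$ put
$$A^\ve=\ve^{-1}\II_{\{\vk y(0)>\vk0,\ S_-\le\ve\}}\in\FF^- .$$
The function $t\mapsto\ve A^\ve_t$ is the indicator of the first $\ve$ units of time spent in the orthant. Therefore
\begin{equation}\label{Aeps}
\int_\R A^\ve_t\,dt=\min(1,S/\ve),\qquad\int_{-\infty}^0A^\ve_t\,dt=\min(1,S_-/\ve).
\end{equation}
Since $S>0$ on $\Omega_0$, \eqref{mt} gives $\nu(A^\ve)\uparrow\HH$ as $\ve\downarrow0$.

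i) Let $F\in\FF$ and $L=\int_\R F_t\,dt$. The functional $L$ is shift invariant, and $FL$ is integrable by Lemma \ref{L1} ii). Applying \eqref{mt} to $F$ and to $FL$, we get
$$2\nu(F)-\nu(FL)=\nu\big(\II_{\Omega_0}(2L-L^2)\big)\le\HH .$$
For $F=A^\ve$ the left side is at least $\nu(A^\ve)$, by \eqref{Aeps}. This proves i).

ii) For $F\in\FF^-$, shift invariance and \eqref{Aeps} yield
$$\BB(A^\ve,F)=\int_0^\infty\nu(A^\ve_{-t}\check F)\,dt=\nu\big(\check F\min(1,S_-/\ve)\big).$$
In particular $\BB(A^\ve,A^\ve)\le\nu(A^\ve)\le\HH$. So the functional in ii) is at least $\nu(A^\ve)$ at $A^\ve$, and its supremum is at least $\HH$.

Conversely, $S_->0$ whenever $\check F\ne0$, because the set of visits is open. Hence $\BB(A^\ve,F)\to\nu(F)$ as $\ve\downarrow0$. By Lemma \ref{L2},
$$0\le\BB(F-A^\ve,F-A^\ve)\le\BB(F,F)-2\BB(A^\ve,F)+\HH .$$
Letting $\ve\downarrow0$ gives $2\nu(F)-\BB(F,F)\le\HH$. \QED

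We now take $n=1$ and $\Sigma=2$. The bounds \eqref{B1} and \eqref{B2} are proved together, by considering two cases:
\begin{itemize}
\item[(a)] $\alpha\in(0,1)$, \ $k(r)=e^{-|r|}$, \ $G_\alpha=\Gamma(1-\alpha)$, \ $\varrho=1$;
\item[(b)] $\alpha\in(0,2)$, \ $k(r)=\cos r$, \ $G_\alpha=\pi/(2\Gamma(\alpha)\sin(\pi\alpha/2))$, \ $\varrho=1/2$.
\end{itemize}
Let $w(d\lambda)=\alpha G_\alpha^{-1}\lambda^{-1-\alpha}d\lambda$ on $(0,\infty)$, and write $\|\cdot\|_w$ for the norm of $L^2(w)$. In both cases
\begin{equation}\label{LK}
|t|^\alpha=\int(1-k(\lambda t))\,w(d\lambda).
\end{equation}

\begin{lem}\label{L3}
Let $q\in L^2(w)$ be real. Let $f$ be a real measurable function that vanishes on $(-\infty,0]$ and satisfies $|f(r)|\le Ce^{r/8}$. Put $\widehat f(\theta)=\int_0^\infty f(r)e^{-\theta r}dr$ and
$$J_q(t)=\int\big(q(\lambda)+\tfrac12\big)^2(1-k(\lambda t))\,w(d\lambda).$$
Then
\begin{equation}\label{trial}
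\varrho\,\widehat f(1)^2\le H_\alpha\,e^{\|q\|_w^2}\int_\R\big|\widehat f(\tfrac12+i\xi)\big|^2\int_0^\infty e^{-\xi^2t^\alpha-J_q(t)}dt\,\frac{d\xi}{2\pi}.
\end{equation}
\end{lem}

{\bf Proof.} \step{Choice of the functional} Suppose first that
\begin{equation}\label{span}
q(\lambda)=\sum_{j=1}^lm_j\,(1-k(\lambda s_j)),\qquad m_j\in\R,\quad s_j>0.
\end{equation}
Define a signed measure $m$ of total mass zero by
$$m=\sum_jm_j(\delta_0-\delta_{-s_j})\ \text{ in case (a)},\qquad m=\sum_jm_j\big(\delta_0-\tfrac12\delta_{s_j}-\tfrac12\delta_{-s_j}\big)\ \text{ in case (b)}.$$
Then $q(\lambda)=\int k(\lambda s)\,m(ds)$. Set
$$F(y)=M^{-1}f(y(0))\,e^{\int y\,dm},\qquad M=\E e^{\int Z\,dm}.$$
Then $F\in\FF$ and $\nu(F)=\widehat f(1)$. In case (a), $F\in\FF^-$. In case (b), $\check F_t=F_t$ and $\int_\R\nu(FF_t)\,dt=2\BB(F,F)$. Applying Theorem \ref{T1} to all multiples of $F$, we obtain in both cases
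\begin{equation}\label{CS}
\varrho\,\widehat f(1)^2\le H_\alpha\,\BB(F,F).
\end{equation}

\step{Computation of $\BB(F,F)$} Write $\theta=\frac12+i\xi$. By Plancherel's theorem,
$$\int_\R e^{-r}f(r)f(r+z)\,dr=\int_\R|\widehat f(\theta)|^2e^{\theta z}\,\frac{d\xi}{2\pi}.$$
Let $m^t$ be the image of $m$ under $s\mapsto t-s$, and let $\mathfrak p=\bar\theta\delta_0+m+\theta\delta_t+m^t$. Since $Z(0)=0$,
$$\nu(F\check F_t)=M^{-2}\int_\R|\widehat f(\theta)|^2\,\E e^{\int Z\,d\mathfrak p}\,\frac{d\xi}{2\pi}.$$
For any finitely supported complex measure $\mathfrak p$ of total mass one, the Gaussian formula and \eqref{LK} give
\begin{equation}\label{gauss}
\begin{split}
\E e^{\int Z\,d\mathfrak p}&=\exp\Big(-\frac12\iint|s-s'|^\alpha\,\mathfrak p(ds)\mathfrak p(ds')\Big)\\
&=\exp\Big(\frac12\int\Big[\iint k(\lambda(s-s'))\,\mathfrak p(ds)\mathfrak p(ds')-1\Big]w(d\lambda)\Big).
\end{split}
\end{equation}
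Put $d(\lambda)=\iint k(\lambda(s-s'))\,m(ds)m(ds')$. Formula \eqref{gauss} for the measure $\delta_0+m$ shows that $M^2=\exp\int(2q+d)\,dw$.

Now let $t\ge0$. The cross term between $\bar\theta\delta_0+m$ and $\theta\delta_t+m^t$ equals $(\bar\theta+q)(\theta+q)k(\lambda t)$. In case (a) this holds because $m$ is carried by $(-\infty,0]$, and in case (b) because $m$ is symmetric. For our $\mathfrak p$ the square bracket in \eqref{gauss} is therefore
$$\theta^2+\bar\theta^2+2q+2d+2|\theta+q|^2k(\lambda t)-1=2(2q+d)+2q^2-2|\theta+q|^2(1-k(\lambda t)).$$
Here we used $\theta^2+\bar\theta^2-1=-2|\theta|^2$ and $|\theta+q|^2=|\theta|^2+q+q^2$. Since also $|\theta+q|^2=\xi^2+(q+\frac12)^2$, we conclude that
$$M^{-2}\,\E e^{\int Z\,d\mathfrak p}=\exp\big(\|q\|_w^2-\xi^2t^\alpha-J_q(t)\big).$$
Together with \eqref{CS}, this proves \eqref{trial} for $q$ of the form \eqref{span}.

\step{General $q$} The functions \eqref{span} are dense in $L^2(w)$. Indeed, let $g$ be orthogonal to all of them. Then $g_+\,dw$ and $g_-\,dw$ are L\'evy measures with the same Laplace exponent in case (a), and with the same symmetric characteristic exponent in case (b). They coincide, so $g=0$.

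If $q_j\to q$ in $L^2(w)$, then $J_{q_j}(t)\to J_q(t)$ for every $t$. The inequality $(q_j+\frac12)^2\ge\frac18-q_j^2$ gives $J_{q_j}(t)\ge t^\alpha/8-2\|q_j\|_w^2$. Hence \eqref{trial} passes to the limit by dominated convergence. \QED

{\bf Proof of Theorem \ref{T2}:} Fix $x\in(0,1/\alpha)$ and put $\beta=1/\alpha-x$.

\step{Choice of $q$} For $\Lambda>0$, define $q\ge0$ by
$$q(\lambda)^2+q(\lambda)=xG_\alpha\lambda^\alpha\ \text{ for }\lambda\le\Lambda,\qquad q(\lambda)=0\ \text{ for }\lambda>\Lambda .$$
In the variable $r=xG_\alpha\lambda^\alpha$ the measure $w$ becomes $xr^{-2}dr$. On $(0,\Lambda]$ we have $r=q(q+1)$. Hence, as $\Lambda\to\infty$,
\begin{align*}
\|q\|_w^2=x\int_0^{q(\Lambda)}\frac{2s+1}{(s+1)^2}\,ds&=x\Big(2\ln(1+q(\Lambda))-1+\frac1{1+q(\Lambda)}\Big)\\
&=x\ln\frac{xG_\alpha\Lambda^\alpha}{e}+o(1).
\end{align*}
By \eqref{LK},
$$J_q(t)=\frac{t^\alpha}4+\alpha x\int_0^{\Lambda t}\frac{1-k(r)}r\,dr=\frac{t^\alpha}4+\alpha x\big(\ln(\Lambda t)+\gamma+E(\Lambda t)\big),$$
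where $E(s)=\int_s^\infty k(r)r^{-1}dr$. The second equality is the classical formula for the exponential integral in case (a), and for the cosine integral in case (b). The function $E$ is bounded below and tends to $0$ at infinity.

The powers of $\Lambda$ in \eqref{trial} cancel. Moreover,
$$\int_0^\infty t^{-\alpha x}e^{-(\xi^2+1/4)t^\alpha}dt=\frac{\Gamma(\beta)}\alpha\,|\theta|^{-2\beta},\qquad\theta=\tfrac12+i\xi .$$
Letting $\Lambda\to\infty$, dominated convergence gives
\begin{equation}\label{limit}
\varrho\,\widehat f(1)^2\le H_\alpha\Big(\frac{xG_\alpha}{e^{1+\alpha\gamma}}\Big)^x\frac{\Gamma(\beta)}\alpha\int_\R|\widehat f(\theta)|^2|\theta|^{-2\beta}\,\frac{d\xi}{2\pi}.
\end{equation}

\step{Choice of $f$} Fix an integer $N>\beta+1$ and let $\ve>0$. The function
$$\theta\mapsto\theta^{\beta-1}(1+\ve\theta)^{-N}$$
is analytic for ${\rm Re}\,\theta>0$, real on the positive axis, and $O(|\theta|^{-2})$ at infinity. Inverting along ${\rm Re}\,\theta=1/8$ shows that it is the Laplace transform of a function $f$ allowed in Lemma \ref{L3}. For this $f$ we have $\widehat f(1)=(1+\ve)^{-N}$, and the integral in \eqref{limit} is at most
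$$\int_\R\frac{d\xi}{2\pi(\xi^2+1/4)}=1 .$$
Letting $\ve\downarrow0$ we arrive at
$$H_\alpha\ge\frac{\varrho\,\alpha}{\Gamma(1/\alpha-x)}\Big(\frac{e^{1+\alpha\gamma}}{xG_\alpha}\Big)^x .$$
This is \eqref{B1} in case (a) and \eqref{B2} in case (b). Inequality \eqref{strict} follows from \eqref{B1} with $x=1-\alpha$ and Lemma \ref{L4} in the Appendix.

\step{Proof of iii)} The union of the orthants $\{\vk w<\vk Z(t)\}$, $t\in[0,T]$, contains each of them. Therefore $\HH_{\alpha,\Sigma}[0,T]\ge\E\sup_{t\in[0,T]}e^{\vk1^\top\vk Z(t)}$. The process $\vk1^\top\vk Z(t)$ has the law of $\sqrt2B_\alpha(bt)-|bt|^\alpha$ with $b=(\vk1^\top\Sigma\vk1/2)^{1/\alpha}$. The claim follows. \QED

{\bf Proof of Theorem \ref{T3}:} We apply the map $\Sigma^{-1/2}$, after which lengths and angles are Euclidean. We keep the letter $D$ for the image of the wedge, and let $\vk n_1,\vk n_2$ be the unit vectors along its sides. Put
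$$\vk\mu=\Sigma^{-1/2}\vk c,\qquad\vk\ell=\Sigma^{1/2}\vk v,\qquad\vk\zeta=\vk\ell-\vk\mu,\qquad m=|\vk\mu| .$$
Then $\delta=\vk\ell\cdot\vk\mu-|\vk\ell|^2/2$, $\ \vk\zeta\cdot\vk n_i=m\cos\eta_i$, $\ \vk\mu\cdot\vk n_i=-m\cos\phi_i$ and $\vk\ell\cdot\vk n_i>0$. In particular
\begin{equation}\label{angles}
\cos\eta_i>\cos\phi_i,\qquad\text{so that}\qquad0\le\eta_i<\min(\phi_i,\pi).
\end{equation}
Since $\kappa\phi_i<\pi$, it follows that $\mathcal A\in(0,\infty)$.

Let $\vk Y$ be a standard planar Brownian motion with drift $-\vk\mu$. Denote by $\mathbb P_{\vk y}$ its law when started at $\vk y$, by $P_t$ its semigroup, and by $\mathcal L=\frac12\Delta-\vk\mu\cdot\nabla$ its generator. In this proof a visit is a time at which $\vk Y\notin D$. Almost surely, the first visit coincides with the entrance time into the interior of $\R^2\setminus D$. The substitution $\vk y=-\Sigma^{-1/2}\vk w$ therefore gives
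$$\KK(T)=\sqrt{\det\Sigma}\int_{\R^2}e^{-\vk\ell\cdot\vk y}\,\mathbb P_{\vk y}\{\text{a visit in }[0,T]\}\,d\vk y.$$
This is finite, by the argument in Lemma \ref{L1} iii). A direct computation shows that, for $g\ge0$,
\begin{equation}\label{inv}
\int e^{-\vk\ell\cdot\vk y}P_tg(\vk y)\,d\vk y=e^{-\delta t}\int e^{-\vk\ell\cdot\vk y}g(\vk y)\,d\vk y.
\end{equation}
The same identity holds with a positive measure in place of $g(\vk y)d\vk y$.

\step{The hitting probability} Let $U(\vk y)=\mathbb P_{\vk y}\{\text{there is a visit}\}$. Under $\mathbb P_{\vk y}$, the process $(1-s)\vk Y(s/(1-s))$, $0\le s<1$, is a Brownian bridge from $\vk y$ to $-\vk\mu\in D$. The set $D$ is a cone. Hence, as in \cite{GR},
$$1-U(\vk y)=p^D_1(\vk y,-\vk\mu)/p_1(\vk y,-\vk\mu),$$
where $p_t$ is the heat kernel of the plane and $p_t^D$ is the Dirichlet heat kernel of $D$. Use polar coordinates $(r,\vartheta)$, with $\vartheta\in(0,\pi/\kappa)$ measured from $\vk n_1$. The classical formula for the wedge (see \cite[Lemma 1]{BS}) reads
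$$p_1^D\big((r,\vartheta),(r',\vartheta')\big)=\frac{2\kappa}\pi\,e^{-(r^2+r'^2)/2}\sum_{j\ge1}I_{j\kappa}(rr')\sin(j\kappa\vartheta)\sin(j\kappa\vartheta'),$$
where $I_p$ is the modified Bessel function. Consequently $1-U=e^{\vk\mu\cdot\vk y}h$, where $h=0$ outside $D$ and
$$h(r,\vartheta)=4\kappa\sum_{j\ge1}I_{j\kappa}(mr)\sin(j\kappa\vartheta)\sin(j\kappa\phi_1)\quad\text{in }D .$$

The function $h$ is continuous and non-negative, and $\Delta h=m^2h$ in $D$. It is smooth up to the two open sides. At the apex, $h=O(r^\kappa)$ and $\nabla h=O(r^{\kappa-1})$, so small circles around the apex contribute nothing to Green's formula. In the sense of distributions we obtain
\begin{equation}\label{LU}
\tfrac12(\Delta-m^2)h=\sigma,\qquad\text{that is,}\qquad\mathcal LU=-e^{\vk\mu\cdot\vk y}\sigma .
\end{equation}
Here $\sigma$ is the positive measure on $\partial D$ whose density is half the inward normal derivative of $h$. At the point $r\vk n_i$ this density is
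$$\sigma_i(r)=\frac{2\kappa^2}r\sum_{j\ge1}j\,I_{j\kappa}(mr)\sin(j\kappa\phi_i).$$

\step{Last visits} Test \eqref{LU} against the transition density of $\vk Y$ multiplied by a smooth cutoff, and let the cutoff increase to one. Since $U$ is bounded and $\sigma$ is positive, dominated and monotone convergence give $\frac d{dt}P_tU=-P_t(e^{\vk\mu\cdot\vk y}\sigma)$ for $t>0$. Also $P_tU\to U$ as $t\downarrow0$, because $U$ is continuous. By the Markov property,
$$U(\vk y)-P_TU(\vk y)=\mathbb P_{\vk y}\{\text{a visit in }[0,T],\text{ none in }[T,\infty)\}.$$
Integrating and using \eqref{inv}, we get
\begin{equation}\label{last}
\int e^{-\vk\ell\cdot\vk y}(U-P_TU)(\vk y)\,d\vk y=A\int_0^Te^{-\delta t}dt,\qquad A:=\int e^{-\vk\zeta\cdot\vk y}\,\sigma(d\vk y).
\end{equation}
The left side is at most $\KK(T)/\sqrt{\det\Sigma}$, so $A<\infty$.

Let $\delta>0$. We have $\vk\ell\cdot\vk Y(t)\to-\infty$ almost surely, whereas $\vk\ell\cdot\vk y\ge0$ outside $D$. Hence $P_TU\downarrow0$, and \eqref{last} yields $\lim_{T\to\infty}\KK(T)=\sqrt{\det\Sigma}\,A/\delta$.

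Let $\delta=0$. By \eqref{inv} with $t=1$,
$$\KK(T+1)-\KK(T)=\sqrt{\det\Sigma}\int e^{-\vk\ell\cdot\vk y}\,\mathbb P_{\vk y}\{\text{a visit in }[0,1],\text{ none in }[1,T+1]\}\,d\vk y.$$
By \eqref{last}, this decreases to $\sqrt{\det\Sigma}\,A$ as $T\to\infty$. Hence $\KK(T)/T\to\sqrt{\det\Sigma}\,A$.

\step{Evaluation of $A$} Put $\Lambda_i(s)=\int_0^\infty e^{-msr}\sigma_i(r)\,dr$, so that $A=\Lambda_1(\cos\eta_1)+\Lambda_2(\cos\eta_2)$. We use the standard integral
$$\int_0^\infty e^{-r\cosh z}I_p(r)\,\frac{dr}r=\frac{e^{-pz}}p,\qquad p,z>0.$$
It justifies termwise integration and gives
$$\Lambda_i(\cosh z)=2\kappa\sum_{j\ge1}e^{-j\kappa z}\sin(j\kappa\phi_i)=\frac{\kappa\sin(\kappa\phi_i)}{\cosh(\kappa z)-\cos(\kappa\phi_i)} .$$
The function $T_\kappa(s)=\cosh(\kappa\,{\rm arccosh}\,s)$ extends to an increasing real-analytic function on $(-1,\infty)$, equal to $\cos(\kappa\arccos s)$ on $(-1,1]$. By \eqref{angles}, $T_\kappa(s)>\cos(\kappa\phi_i)$ for all $s\ge\cos\eta_i$.

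On the other hand, $\Lambda_i$ is the Laplace transform of a positive measure and is finite at $\cos\eta_i$. It is thus analytic on $(\cos\eta_i,\infty)$ and continuous at the left endpoint. By the identity theorem,
$$\Lambda_i(\cos\eta_i)=\frac{\kappa\sin(\kappa\phi_i)}{\cos(\kappa\eta_i)-\cos(\kappa\phi_i)} .$$
Therefore $\sqrt{\det\Sigma}\,A=\mathcal A$, which completes the proof. \QED

\section{Appendix}

\begin{lem}\label{L4}
Let $\alpha\in(0,1)$, and let $\Phi$ be the right side of \eqref{B1} for $x=1-\alpha$. Then $\ln(\Gamma(1/\alpha)\Phi)\ge(1-\alpha)^3/24$.
\end{lem}

{\bf Proof.} Put $\epsilon=1-\alpha$, $z=1/\alpha$, $\psi=\Gamma'/\Gamma$ and
$$g(\epsilon)=\ln\Gamma(1+\epsilon)+\gamma\epsilon=\sum_{j\ge1}\big(\epsilon/j-\ln(1+\epsilon/j)\big).$$
Since $\epsilon\,\Gamma(\epsilon)=\Gamma(1+\epsilon)$,
$$\ln(\Gamma(z)\Phi)=\ln\alpha+\epsilon+\int_0^\epsilon\big(\psi(z-s)+\gamma\big)ds-\epsilon g(\epsilon).$$
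By convexity, $\psi'(y)=\sum_{j\ge0}(y+j)^{-2}\ge1/y+1/(2y^2)$. As $\psi(1)=-\gamma$, this gives
$$\psi(y)+\gamma\ge\ln y+\tfrac12(1-1/y),\qquad y\ge1 .$$
For $s\in[0,\epsilon]$ we have $z-s\ge1/(1-\epsilon+s)\ge1$, because $r\mapsto1/(1-r)$ has derivative at least one on $[0,1)$. Hence
$$\int_0^\epsilon\frac12\Big(1-\frac1{z-s}\Big)ds\ge\int_0^\epsilon\frac{\epsilon-s}2\,ds=\frac{\epsilon^2}4 .$$
Next, $\alpha\ln\alpha+\epsilon=-\int_0^\epsilon\ln(1-s)\,ds$, so
$$\ln\alpha+\epsilon+\int_0^\epsilon\ln(z-s)\,ds=\int_0^\epsilon\ln\frac{1-\alpha s}{1-s}\,ds\ge\int_0^\epsilon\epsilon s\,ds=\frac{\epsilon^3}2 .$$
Finally, $s/(1+s)\le(1+s)/4$ implies $\epsilon-\ln(1+\epsilon)\le\epsilon/4+\epsilon^2/8$. The remaining terms of $g(\epsilon)$ add up to at most $\frac12(\pi^2/6-1)\epsilon^2\le\epsilon^2/3$. Altogether,
$$\ln(\Gamma(z)\Phi)\ge\frac{\epsilon^3}2+\frac{\epsilon^2}4-\epsilon\Big(\frac\epsilon4+\frac{\epsilon^2}8+\frac{\epsilon^2}3\Big)=\frac{\epsilon^3}{24}.$$
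\QED

{\bf Proof of Corollary \ref{C1}:} By symmetry we may assume that $a_2\ge a_1$. Here $\kappa=2/3$ and $\sqrt{\det\Sigma}=2\sqrt{a_1a_2}=(a_1+a_2)\cos3\chi$. In both cases $\vk c$ is a positive multiple of $\vk a$. Its angle with $\vk e_1$ is $\omega=\arctan\sqrt{a_2/a_1}=\pi/4+3\chi/2$. Thus $\phi_1=\pi-\omega$ and $\phi_2=\pi/2+\omega$, so that $\kappa\phi_1=\pi/2-\chi$ and $\kappa\phi_2=\pi/2+\chi$. We use the identity
$$\cos(\pi/3+\chi)\cos(\pi/3-\chi)=\cos^2\chi-\frac34=\frac{\cos3\chi}{4\cos\chi}.$$

For the Pickands constant, $\Sigma\vk1-\vk c=\vk c$. Hence $\kappa\eta_1=\pi/6+\chi$ and $\kappa\eta_2=\pi/6-\chi$. The two denominators in $\mathcal A$ are $\sqrt3\cos(\pi/3\pm\chi)$, and the sum equals
$$\frac{2\cos\chi}{3\sqrt3}\cdot\frac{\cos\chi}{\cos^2\chi-3/4}=\frac{8\cos^3\chi}{3\sqrt3\cos3\chi}.$$

For the Piterbarg constant, $\vk c=2\vk a=\Sigma\vk1$ and $\delta=a_1+a_2$. Hence $\eta_1=\eta_2=\pi/2$. The denominators are $\frac12\mp\sin\chi$, and the sum equals $8\cos^2\chi/(3\cos3\chi)$. Both formulas follow from Theorem \ref{T3}. \QED

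{\bf Proof of Proposition \ref{P2}:} Here $\vk c=(1,a)^\top=\Sigma\vk v$. Therefore
$$\eta_1=\eta_2=\frac\pi2,\qquad\delta=\frac{\|\vk c\|^2}2=\frac{1-2a\rho+a^2}{2(1-\rho^2)},\qquad\sqrt{\det\Sigma}=\sqrt{1-\rho^2}.$$
The first coordinate of $-\vk c$ is negative, so $\phi_2<\pi$. Moreover, $\cos\phi_2=-\langle\vk c,\vk e_2\rangle/(\|\vk c\|\|\vk e_2\|)=\cos\phi$. Thus $\phi_2=\phi$ and $\kappa\phi_1=\pi-\kappa\phi$. Adding the two fractions in Theorem \ref{T3} gives the claim. \QED

\end{document}
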